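\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\Kl}[1]{\left( #1 \right)}
\newcommand{\legendre}[2]{\left( \frac{#1}{#2} \right)}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ha}{{\mathbb H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title[Fourier coefficients of half-integral weight cusp forms]{A short proof of the uniform bound for Fourier coefficients of half-integral weight cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Waibel's version of the Iwaniec--Duke bound, which is uniform in the level. One argument covers all weights and characters, and it needs neither a trace formula nor a Weil-type bound for twisted Kloosterman sums. It also improves the dependence on the level and removes the dependence on the nebentypus.
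\end{abstract}
\maketitle

\section{Introduction}

Let $r(F,n)$ be the number of representations of $n$ by a positive definite integral quadratic form $F$ in an odd number $k\geq 3$ of variables. This number differs from its average over the genus by the $n$-th Fourier coefficient of a cusp form of weight $k/2$. If $F$ varies with $n$, one therefore needs bounds for such coefficients that are uniform in the level.

Let $4\mid N$, let $\chi$ be a character modulo $N$, and equip the space $S_{k/2}(N,\chi)$ of cusp forms with the inner product
\begin{equation*}
\langle f,g\rangle=\int_{\Gamma_0(N)\backslash\Ha} f(z)\overline{g(z)}\,y^{k/2}\,\frac{dx\,dy}{y^2}.
\end{equation*}
Let $U\subseteq S_{3/2}(N,\chi)$ be the span of those unary theta series $\sum_{j\geq1}\psi(j)j\,e(tj^2z)$, with $\psi$ an odd character, that lie in this space. For a fixed form and squarefree $n$, the bound $a(n)\ll n^{k/4-2/7+\eps}$ is due to Iwaniec \cite{Iw1} for $k\geq5$ and to Duke \cite{Du} for $k=3$. It was extended by Duke and Schulze-Pillot \cite{DS} and by Blomer \cite{Bl}, and Waibel \cite[Theorem 1]{Wa} obtained a version for all $n$, $N$ and $\chi$. The purpose of this paper is to give a simpler proof of Waibel's theorem. It comes out in the following sharper form.

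\begin{thm}\label{main}
Let $\chi$ be any character modulo $N$, and let $\{\varphi_j=\sum_{n\geq1}a_j(n)e(nz)\}$ be an orthonormal basis of $S_{k/2}(N,\chi)$ if $k\geq5$ is odd, or of $U^\bot$ if $k=3$. Write $n=tv^2w^2$ with $t$ squarefree, $v\mid N^\infty$ and $(w,N)=1$. Then
\begin{equation*}
\sum_j|a_j(n)|^2\ll_{k,\eps} n^{k/2-1}\Kl{\frac{t^{3/7}v^{6/7}(n,N)^{3/14}}{N^{9/14}}+\frac{v(n,N)}{N}+1}(nN)^\eps .
\end{equation*}
\end{thm}

In \cite{Wa} the bracket is
\begin{equation*}
\frac{t^{3/7}v^{6/7}}{N^{2/7}(n,N)^{1/7}}+\frac{t^{3/8}v^{3/4}}{N^{1/8}(n,N)^{1/4}}+\frac{v(n,N)}{N}+1,
\end{equation*}
and for non-real $\chi$ of conductor $c_\chi$ the third term carries a factor $(c_\chi\operatorname{rad}(c_\chi))^{1/4}$. Our first term is Waibel's first term times $((n,N)/N)^{5/14}\leq1$, so Theorem \ref{main} contains his result in all cases.

The source of cancellation is the one discovered by Iwaniec \cite{Iw1}. We take from him the averaging over the levels $pN$, the use of Sali\'e's formula and of reciprocity, and the division of the resulting sum into a part that is completed directly and a part that is completed after Cauchy's inequality. The simplification comes from two changes.

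First, we apply Bessel's inequality to a compactly supported Poincar\'e series. Such series are a standard tool (see e.g.\ \cite{DFI}). Here they give a \emph{finite} sum of Kloosterman sums, and the weight plays no role. This replaces the Petersson formula and the analysis of Bessel functions. It also replaces the entire second argument for $k=3$ in \cite{Du,Wa}, which passes through Maa{\ss} forms and Proskurin's version of the Kuznetsov formula.

Second, we neither evaluate nor bound pointwise the factor of the Kloosterman sum that belongs to the primes dividing $nN$. We treat it as a periodic weight, and use only its mean square, which Parseval's identity provides for every $\chi$. In \cite{Iw1,Wa} this factor is opened and its phases are carried through all later estimates. In \cite{Wa} one needs in addition a case distinction at the prime $2$ and the bounds of Knightly and Li \cite{KL} for twisted Kloosterman sums. All of this disappears, and every exponential sum that remains is covered by one completion lemma. The better dependence on $N$ and $\chi$ is a by-product of this change.

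Apart from textbook facts, the proof of Theorem \ref{main} quotes only Sali\'e's formula, Weil's bound for the classical Kloosterman sum and, to remove the factor $w$, the Shimura lift with Deligne's bound. All three are also used in \cite{Wa}. No estimate is imported from \cite{Du,Iw1,Wa}. For expositions of Iwaniec's method at fixed level see \cite[Chapter 4]{Sa} and, with a smaller saving, \cite[Chapter 5]{Iw2}. At fixed level a better exponent of $n$ is available from the much heavier combination of Waldspurger's theorem and subconvexity \cite{BH}.

The gain in the level carries over to the ternary problem of Golubeva \cite{Go} that is studied in \cite{Wa}.

\begin{thm}\label{ternary}
Let $\eps>0$, let $\ell\geq5$ be prime, and let $n=tw^2$ with $t$ squarefree and $(n,6\ell)=1$. If $n$ is sufficiently large in terms of $\eps$ and $\ell\leq n^{-\eps}\min(n^{1/12}w,\,n^{1/3})$, then $n=x^2+y^2+6\ell z^2$ has a solution in positive integers.
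\end{thm}

For squarefree $n$, the exponent $1/12$ replaces $1/21$ in \cite{Go} and $1/17$ in \cite{Wa}.

Throughout, $e(x)=e^{2\pi ix}$ and $\tau$ is the divisor function. A bar over an integer in a fraction denotes its inverse modulo the denominator. Implied constants depend at most on $k$ and $\eps$, and $A\lle B$ means that $A\ll(nN)^\eps B$ for every $\eps>0$.

\section{Shimura's lift and Poincar\'e series}

For odd $d$, let $\epsilon_d$ be $1$ or $i$ according as $d\equiv1$ or $3 \pmod 4$, and let $\legendre{c}{d}$ be the symbol of \cite{Sh}. We may assume that $\chi$ is even, since otherwise $S_{k/2}(N,\chi)=0$. For $f$ in this space, $\tilde f=y^{k/4}f$ satisfies $\tilde f(\gamma z)=J(\gamma,z)\tilde f(z)$ for all $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N)$, where
\begin{equation*}
J(\gamma,z)=\chi(d)\,\epsilon_d^{-k}\legendre{c}{d}e^{i(k/2)\arg(cz+d)},\qquad -\pi<\arg\leq\pi .
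\end{equation*}
This cocycle has modulus one and is trivial on the stabilizer $\Gamma_\infty$ of $\infty$. Put
\begin{equation*}
S(n)=n^{1-k/2}\sum_f|a_f(n)|^2,
\end{equation*}
where $f=\sum a_f(n)e(nz)$ runs over an orthonormal basis of the whole space $S_{k/2}(N,\chi)$, also when $k=3$. Neither $S(n)$ nor the sum in Theorem \ref{main} depends on the choice of basis.

The factor $w$ is removed in the usual way (cf.\ \cite{DS,Bl,Wa}). The space in Theorem \ref{main} has an orthonormal basis of eigenforms of the operators $T(p^2)$, $p\nmid N$. For such a form, \cite[Corollary 1.8]{Sh} gives
\begin{equation*}
a(tv^2w^2)=a(tv^2)\sum_{d\mid w}\mu(d)\chi(d)\legendre{(-1)^{(k-1)/2}t}{d}d^{(k-3)/2}\lambda(w/d),
\end{equation*}
where $\lambda$ denotes the Hecke eigenvalues of its Shimura lift, which has weight $k-1$. The lift is cuspidal, by \cite{Sh} for $k\geq5$ and by \cite{Ci} for forms in $U^\bot$. Hence $|\lambda(w)|\leq\tau(w)w^{k/2-1}$ by Deligne's theorem \cite{De}, and
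\begin{equation}\label{eq:w}
n^{1-k/2}\sum_j|a_j(n)|^2\leq\tau(w)^4S(tv^2).
\end{equation}

We now bound $S(n)$ in terms of the Kloosterman sums
\begin{equation*}
K(c)=\sideset{}{^*}\sum_{d \bmod c}\overline{\chi}(d)\,\epsilon_d^{k}\legendre{c}{d}e\Kl{\frac{n(d+\bar d)}{c}},\qquad N\mid c,
\end{equation*}
where the star restricts the sum to reduced residue classes.

\begin{lemma}\label{bessel}
There are a constant $C$ and a smooth function $W$ on $(0,\infty)$, depending only on $k$, with
\begin{equation}\label{eq:W}
W(u)=0\ \text{ for }u>1,\qquad W(u)\ll1,\qquad W'(u)\ll u^{-2},
\end{equation}
such that for every $n\geq1$ and every multiple $Q$ of $N$
\begin{equation*}
\frac{S(n)}{[\Gamma_0(N):\Gamma_0(Q)]}\leq C+\sum_{c\geq1,\ Q\mid c}\frac{K(c)}{\sqrt{nc}}\,W\Kl{\frac cn}.
\end{equation*}
In particular, the right-hand side is real.
\end{lemma}

\begin{proof}
Fix a smooth function $\eta\geq0$, supported in $[1,2]$ and not identically zero. Put
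\begin{equation*}
\Phi(z)=\eta(ny)e(nx),\qquad \Pi(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(Q)}\overline{J(\gamma,z)}\,\Phi(\gamma z).
\end{equation*}
The sum is locally finite, and $\Pi$ transforms like $\tilde f$ and has compact support modulo $\Gamma_0(Q)$. We take inner products over $\Gamma_0(Q)\backslash\Ha$ with respect to $y^{-2}dx\,dy$. Unfolding gives
\begin{equation*}
\langle\tilde f,\Pi\rangle=C_1n^{1-k/4}a_f(n),\qquad C_1=\int_0^\infty\eta(y)e^{-2\pi y}y^{k/4-2}\,dy>0.
\end{equation*}
The functions $\tilde f$ are orthogonal and have squared norm $[\Gamma_0(N):\Gamma_0(Q)]$. By Bessel's inequality,
\begin{equation}\label{eq:bessel}
\frac{C_1^2\,nS(n)}{[\Gamma_0(N):\Gamma_0(Q)]}\leq\langle\Pi,\Pi\rangle=\int_0^\infty\!\!\int_0^1\Pi(z)\overline{\Phi(z)}\,\frac{dx\,dy}{y^2}.
\end{equation}
The identity coset contributes $n\int\eta(y)^2y^{-2}dy$ to the right-hand side. The cosets with given $c>0$ and given $d\bmod c$ combine to an integral over $\Ha$, in which we substitute $cz+d=e^{s+i\theta}$. Then $\gamma z=(a-e^{-s-i\theta})/c$ with $ad\equiv1\pmod c$. So these cosets contribute $\sum_{Q\mid c}K(c)I(c/n)$ in total, where
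\begin{equation*}
I(u)=\int_0^\pi\!\!\int_\R\eta\Kl{\frac{e^{s}\sin\theta}{u}}\eta\Kl{\frac{e^{-s}\sin\theta}{u}}e\Kl{-\frac{2\cosh s\cos\theta}{u}}ds\,\frac{e^{-ik\theta/2}\,d\theta}{\sin^2\theta}.
\end{equation*}

The product of the two factors $\eta$ vanishes unless $|s|\leq1$ and $\sin\theta\geq u$, and its total variation in $s$ is $O(1)$. In particular, $I(u)=0$ for $u>1$. The second derivative of the phase with respect to $s$ is at least $2|\cos\theta|/u$ in absolute value. Recall that $\int e(\phi(s))\,ds\ll\Lambda^{-1/2}$ over any interval on which $|\phi''|\geq\Lambda$ \cite[Lemma 4.4]{Ti}. With partial integration this gives
\begin{equation*}
I(u)\ll u^{1/2}\int_{\sin\theta\geq u}\frac{d\theta}{|\cos\theta|^{1/2}\sin^2\theta}\ll u^{-1/2}.
\end{equation*}
Differentiation in $u$ produces an integral of the same shape whose amplitude has total variation $O(u^{-2})$, so $I'(u)\ll u^{-5/2}$. The lemma follows from \eqref{eq:bessel} with $W(u)=C_1^{-2}u^{1/2}I(u)$.
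\end{proof}

\section{Proof of Theorem \ref{main}}

Since $(tv^2w^2,N)=(tv^2,N)$, we may assume by \eqref{eq:w} that $n=tv^2$. Write $n/N=m_0/M_0$ in lowest terms. We have to show that
\begin{equation}\label{eq:goal}
S(n)\lle m_0^{3/7}M_0^{-9/14}+v/M_0+1.
\end{equation}
All cancellation will come from the following form of the completion method.

\begin{lemma}\label{completion}
Let $L,R,c$ be pairwise coprime positive integers, $h\in\Z$, and $\xi$ a character modulo $R$ of conductor $R^*$. Let $\alpha:\Z\to\C$ have period $L$ and satisfy $\sum_{x\bmod L}|\alpha(x)|\leq L$. Let $V:\R\to\C$ be supported in $[0,E]$ and have total variation at most $Z$. Then
\begin{equation*}
\sum_{(x,c)=1}\alpha(x)V(x)\xi(x)e\Kl{\frac{h\bar x}{c}}\ll(Rc)^\eps(h,c)\,Z\Kl{L\sqrt{R^*c}+\delta_\xi\frac Ec},
\end{equation*}
where $\delta_\xi=1$ if $\xi$ is principal and $\delta_\xi=0$ otherwise.
\end{lemma}

\begin{proof}
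By partial summation, it suffices to bound the sum of $\xi(x)e(h\bar x/c)$ over one class modulo $L$ in a subinterval of $[0,E]$ by
\begin{equation}\label{eq:class}
\ll(Rc)^\eps(h,c)\Kl{\sqrt{R^*c}+\delta_\xi\frac{E}{Lc}}.
\end{equation}
Write $\xi(x)=\xi^*(x)\sum_{d\mid(x,R)}\mu(d)$ with $\xi^*$ primitive. Only those $d$ with $(d,R^*)=1$ contribute. The multiples of such a $d$ in our class are the numbers $x_0+dLy$, where we may choose $x_0$ divisible by $R^*c$. We are left with at most $\tau(R)$ sums of $\xi^*(y)e(h'\bar y/c)$, where $(h',c)=(h,c)$ and $y$ runs over the integers prime to $c$ in a set $\mathcal I$ of at most $E/L+1$ consecutive integers.

Expand the summand into additive characters modulo $R^*c$. The complete sum
\begin{equation*}
\sum_{y\bmod R^*c,\ (y,c)=1}\xi^*(y)e\Kl{\frac{h'\bar y}{c}+\frac{jy}{R^*c}}
\end{equation*}
is the product of a Gauss sum, of modulus at most $\sqrt{R^*}$, and a classical Kloosterman sum, of modulus at most $\tau(c)\sqrt{(h,c)c}$ by Weil's bound \cite[Corollary 11.12]{IK}. For $j=0$ it vanishes unless $R^*=1$, and then it is a Ramanujan sum, of modulus at most $(h,c)$. Since $\sum_{y\in\mathcal I}e(-jy/(R^*c))\ll R^*c/|j|$ for $0<|j|\leq R^*c/2$, we obtain \eqref{eq:class}.
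\end{proof}

Factor the moduli in Lemma \ref{bessel} as $c=rq$ with $N\mid r\mid(nN)^\infty$ and $(q,nN)=1$. Only $r\leq n$ occur, and the number of such $r$ is at most $n^\eps\prod_{p\mid nN}(1-p^{-\eps})^{-1}$ for every $\eps>0$, hence $\lle1$. We may therefore treat each $r$ separately. Write
\begin{equation*}
X=\frac nr=\frac mM\geq1\quad\text{in lowest terms, so that}\quad m\mid m_0,\quad M_0\mid M\mid r.
\end{equation*}
Write also $m=2^\nu Dm_1^2$ with $\nu\in\{0,1\}$ and $D$ odd and squarefree. Let $R$ be the product of the primes that divide $nN$ but not $2M$. Then $D\mid R$, and $(q,nN)=1$ is equivalent to $(q,2MR)=1$. Let $\psi$ be the character modulo $R$ induced by $\legendre{\cdot}{D}$. Its conductor is $D\leq m$. From $m_1^2\mid tv^2$ we get $m_1\mid v$, and so
\begin{equation}\label{eq:square}
\delta_\psi\sqrt m\leq\sqrt2\,v.
\end{equation}

\begin{lemma}\label{salie}
There is a function $\kappa$ of period $8M$, supported on the integers prime to $2M$, such that
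\begin{equation}\label{eq:meansquare}
\sum_{q\bmod 8M}|\kappa(q)|^2\ll M\tau(M)^2
\end{equation}
and, for all $q\geq1$ prime to $nN$,
\begin{equation}\label{eq:salie}
\frac{K(rq)}{\sqrt{nrq}}=\frac{\psi(q)\kappa(q)}{\sqrt m}\sum_{\substack{ab=q\\(a,b)=1}}e\Kl{2m\Kl{\frac{\overline{Ma}}{b}-\frac{\overline{Mb}}{a}}}.
\end{equation}
\end{lemma}

\begin{proof}
By quadratic reciprocity and the Chinese remainder theorem,
\begin{equation*}
K(rq)=K_r(q)\sideset{}{^*}\sum_{d\bmod q}\legendre dq e\Kl{\frac{m\overline M(d+\bar d)}{q}},
\end{equation*}
where
\begin{equation*}
K_r(q)=\sideset{}{^*}\sum_{d\bmod r}\overline\chi(d)\,\epsilon_d^k\legendre rd(-1)^{\frac{d-1}2\frac{q-1}2}e\Kl{\frac{m\bar q(d+\bar d)}{M}}.
\end{equation*}
Sali\'e's formula \cite[Lemma 12.4]{IK} states that, for $(q,2h)=1$,
\begin{equation*}
\sideset{}{^*}\sum_{d\bmod q}\legendre dq e\Kl{\frac{h(d+\bar d)}{q}}=\epsilon_q\sqrt q\legendre hq\sum_{x^2\equiv1\,(\mathrm{mod}\ q)}e\Kl{\frac{2hx}{q}}.
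\end{equation*}
The roots $x$ correspond to the coprime factorizations $q=ab$ by $x/q\equiv\bar a/b-\bar b/a\pmod1$. Moreover $\legendre{mM}{q}=\legendre{\pm2^\nu M}{q}\psi(q)$, where $D\equiv\pm1\pmod4$. Thus \eqref{eq:salie} holds with
\begin{equation*}
\kappa(q)=\epsilon_q\legendre{\pm2^\nu M}{q}\frac{\sqrt M}{r}K_r(q)\qquad\text{for } q\geq1,\ (q,2M)=1,
\end{equation*}
and this depends only on $q$ modulo $8M$.

To prove \eqref{eq:meansquare}, fix $q$ modulo $4$ and apply Parseval's identity in the variable $m\bar q$ modulo $M$. This gives
\begin{equation*}
\sideset{}{^*}\sum_{q\bmod8M}|K_r(q)|^2\ll M\cdot\#\{d_1,d_2\in(\Z/r\Z)^\times: d_1+\bar d_1\equiv d_2+\bar d_2\ (\mathrm{mod}\ M)\}.
\end{equation*}
The congruence says that $M\mid(d_1-d_2)(d_1d_2-1)$. So there is a factorization $M=M_1M_2$ with $d_2\equiv d_1\pmod{M_1}$ and $d_2\equiv\bar d_1\pmod{M_2}$. Fix the factorization and put $\rho=(M_1,M_2)$. Then $d_1^2\equiv1\pmod\rho$, which leaves at most $\tau(\rho)r/\rho$ values of $d_1$. Each of them determines $d_2$ modulo $M/\rho$, which leaves at most $r\rho/M$ values of $d_2$. Hence there are at most $\tau(M)^2r^2/M$ pairs altogether, and \eqref{eq:meansquare} follows.
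\end{proof}

Nothing else will be used about $\kappa$, so $\chi$ and $k$ play no further part. For $1\leq Y\leq X$ we have $YM\leq m$. Hence \eqref{eq:meansquare} and Cauchy's inequality give
\begin{equation}\label{eq:trivial}
\sum_{q\leq Y}|\kappa(q)|^2\lle Y+M,\qquad\sum_{q\leq Y}|\kappa(q)|\lle Y+\sqrt m.
\end{equation}
Lemma \ref{bessel} with $Q=N$, together with \eqref{eq:salie} and \eqref{eq:trivial} for $Y=X$, already shows that $S(n)\lle1+\sqrt{m_0}/M_0$. This proves \eqref{eq:goal} if $m_0\leq M_0^5$.

From now on let $m_0>M_0^5$. With a large absolute constant $C_0$, put
\begin{equation}\label{eq:P}
P=C_0\,m_0^{1/7}M_0^{-5/7}(\log nN)^2,
\end{equation}
and let $\mathcal P$ be the set of primes $p\in(P,2P]$ not dividing $nN$. Then $\#\mathcal P\gg P/\log P$. We sum Lemma \ref{bessel} over the levels $Q=pN$ with $p\in\mathcal P$, for which the index is $p+1$. We insert \eqref{eq:salie} and split the sum over $q\leq X$ into dyadic ranges. The result is
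\begin{equation}\label{eq:reduction}
S(n)\lle P+\max_r\max_{1\leq Y\leq X}\frac1{\sqrt m}\bigg|\sum_{p\in\mathcal P}\sum_{\substack{a,b\geq1\\p\mid ab}}\psi(ab)g(a,b)\bigg|,
\end{equation}
where
\begin{equation*}
g(a,b)=\kappa(ab)W\Kl{\frac{ab}X}e\Kl{2m\Kl{\frac{\overline{Ma}}{b}-\frac{\overline{Mb}}{a}}}
\end{equation*}
if $(a,b)=(ab,nN)=1$ and $Y/2<ab\leq Y$, and $g(a,b)=0$ otherwise.

The reciprocity relation
\begin{equation*}
\frac{\overline{Ma}}b+\frac{\overline{Mb}}a+\frac{\overline{ab}}M\equiv\frac1{Mab}\pmod1
\end{equation*}
lets us use either variable as the modulus. For $(a,b)=(ab,nN)=1$ it gives
\begin{equation}\label{eq:twoforms}
g(a,b)=G_+(ab)\,e\Kl{\frac{4m\overline{Ma}}b}=G_-(ab)\,e\Kl{-\frac{4m\overline{Mb}}a},
\end{equation}
where $G_\pm=\kappa_\pm V_\pm$ and
\begin{equation*}
\kappa_\pm(q)=\kappa(q)e\Kl{\pm\frac{2m\bar q}M},\qquad V_\pm(q)=\mathbf 1_{(Y/2,Y]}(q)\,W\Kl{\frac qX}e\Kl{\mp\frac{2X}q}.
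\end{equation*}
The functions $\kappa_\pm$ have period $8M$ and satisfy $|\kappa_\pm|=|\kappa|$, so their mean absolute value is $\lle1$. By \eqref{eq:W}, the functions $V_\pm$ are $O(1)$ and have total variation $O(X/Y)$. Accordingly, we shall always apply Lemma \ref{completion} with $L=8M$ and $Z\ll X/Y$. The condition that the variable of summation be prime to $nN$ will be enforced by the factors $\alpha$ and $\xi$.

In \eqref{eq:reduction} the prime $p$ divides exactly one of $a$ and $b$. Interchanging $a$ and $b$ in \eqref{eq:twoforms} only interchanges $G_+$ and $G_-$ and replaces $4m$ by $-4m$, which affects none of the estimates below. So it is enough to bound
\begin{equation*}
\sum_{p\in\mathcal P}\sum_{a,b\geq1}\psi(pab)g(pa,b)=T_1+T_2,
\end{equation*}
where $T_1$ contains the terms with $b\leq P$ and $T_2$ those with $b>P$.

\medskip
\emph{The terms with $b\leq P$.} Fix $p$ and $b$ with $(b,pnN)=1$, and use the first expression in \eqref{eq:twoforms}. We apply Lemma \ref{completion} to the sum over $a$, with $c=b$, $\xi=\psi$ and $E=Y/(Pb)$. Here $(h,c)=1$. Since $XM=m$, we get
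\begin{equation*}
T_1\lle\frac XY\sum_{p\in\mathcal P}\sum_{b\leq P}\Kl{M\sqrt{mb}+\delta_\psi\frac Y{Pb^2}}\ll\frac{m^{3/2}P^{5/2}}Y+\delta_\psi X.
\end{equation*}
If $Y\leq m^{3/4}P^{5/4}$, we use instead the bound $T_1\lle Y+\sqrt m$ from \eqref{eq:trivial}. In both cases, \eqref{eq:square} yields
\begin{equation}\label{eq:T1}
\frac{T_1}{\sqrt m}\lle m^{1/4}P^{5/4}+\frac vM.
\end{equation}

\medskip
\emph{The terms with $b>P$.} Only pairs with $ab\leq Y/P$ occur, and their number is $\lle Y/P$. By Cauchy's inequality,
\begin{equation}\label{eq:cauchy}
|T_2|^2\lle\frac YP\sum_{p_1,p_2\in\mathcal P}|\Sigma(p_1,p_2)|,\qquad\Sigma(p_1,p_2)=\sum_{a\geq1}\sum_{b>P}g(p_1a,b)\overline{g(p_2a,b)}.
\end{equation}
By \eqref{eq:trivial} we have $\sum_p\Sigma(p,p)\lle Y+M$.

Now let $\Delta=p_2-p_1\neq0$. The summand of $\Sigma(p_1,p_2)$ vanishes unless $(b,p_1p_2a)=(ab,nN)=1$. In that case, by \eqref{eq:twoforms}, it equals
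\begin{equation}\label{eq:product}
H_+(ab)\,e\Kl{\frac{4m\Delta\,\overline{Mp_1p_2a}}b}=H_-(ab)\,e\Kl{-\frac{4m\Delta\,\overline{Mb}}{p_1p_2a}},
\end{equation}
where $H_\pm(x)=G_\pm(p_1x)\overline{G_\pm(p_2x)}$. The periodic factor $\kappa_\pm(p_1x)\overline{\kappa_\pm(p_2x)}$ of $H_\pm$ has mean absolute value $\lle1$, by \eqref{eq:meansquare} and Cauchy's inequality. The other factor is supported in $[0,Y/P]$ and has total variation $O(X/Y)$, also after restriction to an interval. Thus Lemma \ref{completion} applies in either variable, with $\xi$ the principal character modulo $R$.

Put $A=Y^{1/2}P^{-5/6}$ and $B=Y^{1/2}P^{-1/6}$, so that
\begin{equation*}
AB=Y/P,\qquad B^{3/2}=PA^{3/2}=Y^{3/4}P^{-1/4}.
\end{equation*}
For $P<b\leq B$ we sum over $a$, using the left-hand side of \eqref{eq:product}. Here $c=b$, $E=Y/(Pb)$ and $(h,c)=(\Delta,b)$. The remaining terms have $a\leq A$, and there we sum over $b>\max(B,P)$, using the right-hand side. Here $c=p_1p_2a$, $E=Y/(Pa)$ and $(h,c)=(\Delta,a)$. This gives
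\begin{align*}
\Sigma(p_1,p_2)&\lle\frac XY\sum_{P<b\leq B}(\Delta,b)\Kl{M\sqrt b+\frac Y{Pb^2}}+\frac XY\sum_{a\leq A}(\Delta,a)\Kl{MP\sqrt a+\frac Y{P^3a^2}}\\
&\lle\frac XY\Kl{MY^{3/4}P^{-1/4}+\frac Y{P^2}}=\frac m{(YP)^{1/4}}+\frac X{P^2},
\end{align*}
where we used $\sum_{x\leq y}(\Delta,x)\leq\tau(|\Delta|)y$ and partial summation. We insert this in \eqref{eq:cauchy}. Since $Y\leq X$ and $YM\leq m$, we obtain
\begin{equation}\label{eq:T2}
|T_2|^2\lle\frac YP\Kl{Y+M+mY^{-1/4}P^{7/4}+X}\ll\frac{X^2}P+m(XP)^{3/4}.
\end{equation}

\medskip
We combine \eqref{eq:reduction}, \eqref{eq:T1} and \eqref{eq:T2}, and recall that $X=m/M$, $m\leq m_0$ and $M\geq M_0$. It follows that
\begin{equation*}
S(n)\lle P+m_0^{1/4}P^{5/4}+\frac{m_0^{1/2}}{M_0P^{1/2}}+\Kl{\frac{m_0P}{M_0}}^{3/8}+\frac v{M_0}.
\end{equation*}
By \eqref{eq:P}, the first four terms are, up to constants and powers of $\log nN$,
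\begin{equation*}
m_0^{1/7}M_0^{-5/7},\qquad m_0^{3/7}M_0^{-25/28},\qquad m_0^{3/7}M_0^{-9/14},\qquad m_0^{3/7}M_0^{-9/14}.
\end{equation*}
This proves \eqref{eq:goal}, and with it Theorem \ref{main}. \qed

\section{An Application}

Theorem \ref{ternary} follows by inserting Theorem \ref{main} into the argument of Golubeva and Waibel. Let $F=x^2+y^2+6\ell z^2$, a form of level $24\ell$, and write $r(F,n)=r(\operatorname{gen}F,n)+a(n)$, where $r(\operatorname{gen}F,n)$ is the weighted average over the genus. We use two facts in the form in which they appear in \cite[Section 4]{Wa}. Neither depends on the main theorem of that paper.

\begin{enumerate}
\item The series $f=\sum_{n\geq1}a(n)e(nz)$ lies in $U^\bot$, and $\langle f,f\rangle^{1/2}\ll\ell^{1/4+\eps}$. The bound is \cite[Theorem 3]{Go}.
\item If $(n,6\ell)=1$, then $r(\operatorname{gen}F,n)\gg n^{1/2-\eps}\ell^{-1/2}$. This comes from Siegel's formula, and the constant is ineffective.
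\end{enumerate}

\begin{proof}[Proof of Theorem \ref{ternary}]
We apply Theorem \ref{main} with $N=24\ell$ and $v=(n,N)=1$. Together with (1) and Cauchy's inequality, it gives
\begin{equation*}
a(n)\lle(n\ell)^{1/4}\Kl{t^{3/14}\ell^{-9/28}+1}.
\end{equation*}
Since $t=n/w^2$, we deduce from (2) that
\begin{equation*}
\frac{|a(n)|}{r(\operatorname{gen}F,n)}\lle\Kl{\frac\ell{n^{1/12}w}}^{3/7}+\Kl{\frac\ell{n^{1/3}}}^{3/4}.
\end{equation*}
Under the hypothesis on $\ell$, the left-hand side is therefore at most $1/2$ for large $n$. Hence $r(F,n)\gg n^{1/4}$. The number of representations with $xyz=0$ is $O(\tau(n))$, so there is one in positive integers.
\end{proof}

\end{document}
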